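# A short proof of the rigidity of area-minimizing hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nunes proved that a two-sided, locally area-minimizing surface of genus $\gamma\ge2$ in a three-manifold with scalar curvature $R\ge-2$ has area at least $4\pi(\gamma-1)$, and that equality forces the metric to split near the surface. We obtain both assertions from one computation: move the surface for a short time with normal speed $e^{-H}$, and differentiate $\int e^{H}$.

## 1. Introduction

Manifolds and metrics are smooth. Surfaces are closed and connected, and $|\Sigma|$ denotes area.

**Theorem** (Nunes [N, Theorem 3]). *Let $(M^3,g)$ have scalar curvature $R\ge -2$. Let $\Sigma\subset M$ be a two-sided embedded orientable surface of genus $\gamma\ge2$, with unit normal $\nu$ and induced metric $g_\Sigma$. If $\Sigma$ is locally area-minimizing, then*
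$$|\Sigma|\ge 4\pi(\gamma-1).$$
*If equality holds, then $g_\Sigma$ has Gauss curvature $-1$, and for some $\varepsilon>0$ the map $f(t,x)=\exp_x(t\nu(x))$ is an isometry from $((-\varepsilon,\varepsilon)\times\Sigma,\ dt^2+g_\Sigma)$ onto a neighborhood of $\Sigma$.*

We use the minimizing hypothesis only in the following weak form: every smooth variation $\Sigma_t$ of $\Sigma$ satisfies $|\Sigma_t|\ge|\Sigma|$ for small $t\ge0$.

### Previous proofs

The area bound follows from the stability argument of Schoen and Yau [SY], and appears in Shen and Zhu [SZ]. The difficulty lies in the splitting.

Following [ACG, BBN], Nunes foliates a neighborhood of $\Sigma$ by constant mean curvature (CMC) surfaces. He controls the sign of their mean curvature using the Yamabe problem with boundary and area minimization in an isotopy class.

Micallef and Moraru [MM] removed these last two tools. Theirs is the simplest earlier proof I know, and the same scheme underlies later extensions such as [A, M]. It has five steps.

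1. Derive the area bound from the stability inequality.
2. In the equality case, show that $\Sigma$ is totally geodesic and that its Jacobi operator is the Laplacian.
3. Use step 2 to construct a CMC foliation, applying the implicit function theorem modulo the kernel of the Jacobi operator.
4. Derive an integro-differential inequality for the mean curvature $H(t)$ of the leaves, bound its coefficients, and deduce that $H(t)\le0$ for $t\ge0$.
5. Apply step 2 to every leaf, then show that the lapse is constant on each leaf and that the normal field is parallel.

### What is new

The theorem is Nunes's, and the contribution here is the proof. In place of the CMC foliation we use the flow with normal speed $e^{-H}$. Along this flow, when $R\ge-2$, the quantity
$$e^{-t}\Big(\int_{\Sigma_t}e^H\,d\mu+2\pi\chi(\Sigma)\Big)$$
is nonincreasing. To my knowledge, this monotonicity and its use for splitting are new.

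The flow can be started from any surface, so steps 1 and 2 disappear, and there is no kernel to handle. Step 3 is replaced by standard short-time existence, which is our only PDE input. Step 4 is replaced by the inequality $y'\le y$. Step 5 becomes immediate, because the speed equals $1$ once $H=0$. The area bound and the splitting are obtained simultaneously.

The computation uses two classical devices. One is the Schoen–Yau rearrangement of the Gauss equation. The other is to divide the variation of $H$ by the speed before applying Gauss–Bonnet. This goes back to Geroch's monotonicity for inverse mean curvature flow [Gr], and is also used in [BBN, MM].

Section 2 lists the standard facts we need, and Section 3 is the entire proof. Section 4 contains complements that the proof does not use.

## 2. Standard facts

Put $h(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\operatorname{tr}h$, and let $K$ be the Gauss curvature of the surface.

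**Variation formulas** [HP, Theorem 3.2]. Suppose embeddings $F(t,\cdot):\Sigma\to M$, with induced metrics $g_t$, move by $\partial_tF=\rho\nu$. Then
$$\partial_tg_t=2\rho h,\qquad \partial_t\,d\mu=\rho H\,d\mu,\qquad \nabla_{\partial_t}\nu=-\nabla\rho, \tag{1}$$
and $\partial_tH=-\Delta\rho-(\operatorname{Ric}(\nu,\nu)+|h|^2)\rho$. Gradients and Laplacians of functions are taken on the moving surface. By the Gauss equation $2K=R-2\operatorname{Ric}(\nu,\nu)+H^2-|h|^2$, the last formula reads
$$\partial_tH=-\Delta\rho+\Big(K-\tfrac12\big(R+|h|^2+H^2\big)\Big)\rho. \tag{2}$$

**Short-time existence** ([HP, Theorem 3.1]; see also [Ge, §2.5]). *Let $\Sigma$ be any closed embedded hypersurface with unit normal $\nu$ in a Riemannian manifold $M$. Let $\varphi:\mathbb R\to\mathbb R$ be smooth with $\varphi'<0$. Then for some $T>0$ there is a smooth family of embeddings $F:[0,T)\times\Sigma\to M$, starting at the inclusion, with $\partial_tF=\varphi(H)\nu$.*

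This is local solvability of a scalar parabolic equation. It assumes nothing about curvature, topology or stability. It involves only a tubular neighborhood of $\Sigma$, so $M$ need not be complete.

## 3. The proof

Let $\Sigma_t=F(t,\Sigma)$, for $0\le t<T$, solve
$$\partial_tF=e^{-H}\nu,\qquad \Sigma_0=\Sigma.$$
Set $c=-2\pi\chi(\Sigma)=4\pi(\gamma-1)$, and define
$$A(t)=|\Sigma_t|,\qquad I(t)=\int_{\Sigma_t}e^H\,d\mu,\qquad D(t)=\frac12\int_{\Sigma_t}\big(R+2+|h|^2\big)\,d\mu.$$
Since $R\ge-2$, we have $D\ge0$.

**Lemma.** *Along the flow,*
$$A'\le I-A, \tag{3}$$
$$I'\le I-c-D. \tag{4}$$

*Proof.* Every real number $H$ satisfies $He^{-H}\le H\le e^H-1$. By (1) we have $A'=\int He^{-H}d\mu$, and (3) follows.

For $\rho=e^{-H}$ we have $-e^H\Delta\rho=\Delta H-|\nabla H|^2$. Hence (1) and (2) give
$$\partial_t\big(e^H d\mu\big)=\Big(\Delta H-|\nabla H|^2+K-\tfrac12\big(R+|h|^2+H^2\big)+H\Big)d\mu.$$
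Integrate, discard the terms $-|\nabla H|^2$ and $-\frac12H^2$, and use the Gauss–Bonnet formula $\int K\,d\mu=-c$. This gives
$$I'\le -c-D+\int_{\Sigma_t}(1+H)\,d\mu\le -c-D+I.\qquad\square$$

*Proof of the Theorem.* Assume that $|\Sigma|\le c$. It suffices to show that $|\Sigma|=c$ and that the rigidity conclusions hold.

Since $\Sigma$ is locally area-minimizing, $H=0$ at $t=0$, so $I(0)=A(0)=|\Sigma|$. After decreasing $T$, we also have $A\ge|\Sigma|$ on $[0,T)$.

By (4), $I'\le I-|\Sigma|$. Thus $e^{-t}(I-|\Sigma|)$ is nonincreasing. It vanishes at $t=0$, so
$$I\le|\Sigma|\le A.$$
Now (3) gives $A'\le I-A\le0$. Since $A\ge A(0)$, the function $A$ is constant. The same inequalities then force $I\equiv A\equiv|\Sigma|$. Substituting into (4), we obtain
$$0\le D(t)\le|\Sigma|-c\le0\qquad\text{for all }t\in[0,T).$$
Therefore $|\Sigma|=c$, and on every $\Sigma_t$ we have $h=0$ and $R=-2$.

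In particular, the speed $e^{-H}$ is identically $1$. By (1),
$$\partial_tF=\nu,\qquad\nabla_{\partial_t}\nu=0,\qquad\partial_tg_t=0.$$
The first two identities say that $F(t,x)=\exp_x(t\nu(x))=f(t,x)$. The first and third say that $F^*g=dt^2+g_\Sigma$.

Repeating the argument with $-\nu$ in place of $\nu$ gives $f^*g=dt^2+g_\Sigma$ on $(-\varepsilon,\varepsilon)\times\Sigma$ for some $\varepsilon>0$. For small $\varepsilon$, the map $f$ is a diffeomorphism onto a tubular neighborhood of $\Sigma$. Finally, the product metric has scalar curvature $2K$, so $K=-1$. $\blacksquare$

## 4. Complements

### 4.1. Quasilinear existence theory is enough

The speed $e^{-H}$ gives the cleanest computation, but fully nonlinear equations can be avoided. One can use instead mean curvature flow with a constant forcing term,
$$\partial_tF=\rho\nu,\qquad\rho=1-H.$$

To see that this flow exists, write $g=dr^2+\sigma_r$ in normal coordinates around $\Sigma$. A graph $r=u(t,x)$ has normal velocity $u_t/v$, where $v=(1+|du|^2_{\sigma_u})^{1/2}$. The equation $u_t=v(1-H)$ has the form
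$$u_t=a^{ij}(x,u,du)\nabla_i\nabla_ju+b(x,u,du),\qquad u(0,\cdot)=0.$$
Here $(a^{ij})$ is the inverse of the induced metric $\sigma_u+du\otimes du$, the function $b$ is smooth, and $\nabla$ is the connection of $g_\Sigma$. This is a strictly parabolic quasilinear equation with smooth data on a closed surface, so it has a smooth short-time solution [T, Ch. 15, §§7–8]. Integrating a time-dependent vector field on $\Sigma$ removes the tangential part of the velocity.

Start from a minimal surface, and decrease $T$ so that $|H|\le\frac12$. Put
$$\ell=-\log(1-H)\ge H,\qquad I=\int_{\Sigma_t}(1+\ell)\,d\mu.$$
Then $I(0)=A(0)$, and (3) holds because $\rho H\le H\le\ell$.

Since $\partial_t\ell=\rho^{-1}\partial_tH$ and $-\rho^{-1}\Delta\rho=\Delta\ell-|\nabla\ell|^2$, formulas (1) and (2) give
$$I'\le I-c-D-\int_{\Sigma_t}\Big(\ell(1-\rho H)-\rho H+\tfrac12H^2\Big)d\mu.$$
As $\ell\ge H$ and $\rho H\le\frac14$, the last integrand is at least
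$$H(1-\rho H)-\rho H+\tfrac12H^2=H^2\big(H+\tfrac12\big)\ge0.$$
So (4) also holds. The speed again equals $1$ when $H=0$, and the proof of the Theorem goes through unchanged.

### 4.2. Tori and spheres

Let $\Sigma$ be two-sided and locally area-minimizing, of any topological type, and suppose $R\ge2\kappa$ with $\kappa\in\{-1,0,1\}$. The Lemma holds with $c=-2\pi\chi(\Sigma)$. Put
$$c_\kappa=c+(1+\kappa)|\Sigma|,\qquad D_\kappa=\frac12\int_{\Sigma_t}\big(R-2\kappa+|h|^2\big)\,d\mu\ge0.$$
Since $D=D_\kappa+(1+\kappa)A$ and $A\ge|\Sigma|$, inequality (4) gives $I'\le I-c_\kappa-D_\kappa$.

The argument of Section 3 now yields $|\Sigma|\ge c_\kappa$, that is,
$$\kappa|\Sigma|\le2\pi\chi(\Sigma).$$
In the equality case it yields a local splitting with $K=\kappa$. For $\kappa=0$ and $\kappa=1$ these are the local theorems of Cai and Galloway [CG] and of Bray, Brendle and Neves [BBN].

## References

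[A] L. Ambrozio, *Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds*, J. Geom. Anal. 25 (2015), 1001–1017.

[ACG] L. Andersson, M. Cai and G. Galloway, *Rigidity and positivity of mass for asymptotically hyperbolic manifolds*, Ann. Henri Poincaré 9 (2008), 1–33.

[BBN] H. Bray, S. Brendle and A. Neves, *Rigidity of area-minimizing two-spheres in three-manifolds*, Comm. Anal. Geom. 18 (2010), 821–830.

[CG] M. Cai and G. Galloway, *Rigidity of area minimizing tori in 3-manifolds of nonnegative scalar curvature*, Comm. Anal. Geom. 8 (2000), 565–573.

[Ge] C. Gerhardt, *Curvature Problems*, International Press, 2006.

[Gr] R. Geroch, *Energy extraction*, Ann. New York Acad. Sci. 224 (1973), 108–117.

[HP] G. Huisken and A. Polden, *Geometric evolution equations for hypersurfaces*, in Calculus of Variations and Geometric Evolution Problems (Cetraro, 1996), Lecture Notes in Math. 1713, Springer, 1999, 45–84.

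[M] V. Moraru, *On area comparison and rigidity involving the scalar curvature*, J. Geom. Anal. 26 (2016), 294–312; arXiv:1309.1050.

[MM] M. Micallef and V. Moraru, *Splitting of 3-manifolds and rigidity of area-minimising surfaces*, Proc. Amer. Math. Soc. 143 (2015), 2865–2872; arXiv:1107.5346.

[N] I. Nunes, *Rigidity of area-minimizing hyperbolic surfaces in three-manifolds*, J. Geom. Anal. 23 (2013), 1290–1302; arXiv:1103.4805.

[SY] R. Schoen and S.-T. Yau, *Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature*, Ann. of Math. 110 (1979), 127–142.

[SZ] Y. Shen and S. Zhu, *Rigidity of stable minimal hypersurfaces*, Math. Ann. 309 (1997), 107–116.

[T] M. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
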